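\documentclass[11pt]{article}
\usepackage{a4wide,amsmath,amsthm,amssymb}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{problem}{Problem}[section]
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\ff}{\mathfrak{f}}
\newcommand{\bb}{\mathbf{b}}
\newcommand{\Arel}{A_{\rm rel}}
\newcommand{\Aabs}{A_{\rm abs}}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\ad}{ad}
\begin{document}

\title{Polynomial growth speeds up only quadratically often}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
By a theorem of Tao, if one large ball in a Cayley graph satisfies $|S^n|\le n^d|S|$, then the volumes of all larger balls follow a piecewise monomial function. The degree of this function can go up as well as down. The known bound for the number of times it goes up, due to Tessera \& Tointon, is cubic in $d$. We show that the true order is $d^2$. This is part of a more precise statement, which also shows that the true order under the stronger hypothesis $|S^n|\le n^d$ is $d^{3/2}$. The upper bounds come from following the successive minima of a lattice along a one-parameter family of boxes. The lower bounds come from explicit nilpotent groups.
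\end{abstract}

\section{Introduction}

\subsection{Background and motivation}

Let $G$ be a group and let $S$ be a finite symmetric generating set containing the identity. All generating sets below are of this kind. For real $x\ge0$ we write $S^x:=S^{\lfloor x\rfloor}$ for the ball of radius $x$. By the theorems of Gromov \cite{Gr}, Bass \cite{Ba} and Guivarc'h \cite{Gu}, if $|S^x|$ is bounded by a polynomial, then it is comparable to $x^\nu$ for an integer $\nu$. The constants here depend on $G$ and $S$. If we ask for uniform constants, a single monomial no longer suffices, and this paper concerns the number of monomials needed.

A \emph{profile} is a continuous function $f:[1,\infty)\to[1,\infty)$ with $f(1)=1$ for which there are points $1=x_0<x_1<\dots<x_{t+1}=\infty$ and integers $\nu_0,\dots,\nu_t\ge0$ such that $f(x)x^{-\nu_i}$ is constant on $[x_i,x_{i+1})$. The $\nu_i$ are the \emph{degrees} of $f$. We say that $f$ has an \emph{ascent} at $x_i$ if $\nu_i>\nu_{i-1}$, and a \emph{descent} if $\nu_i<\nu_{i-1}$. We call $f$ a \emph{$C$-profile of $(S,n)$} if
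\[
C^{-1}f(x)\ \le\ \frac{|S^{xn}|}{|S^n|}\ \le\ Cf(x)\qquad\forall\quad x\ge1\,.
\]
The starting point is \cite[Theorem 1.9]{Tao}, which rests on the structure theory of approximate groups of Breuillard, Green \& Tao \cite{BGT}.

\begin{thm}[Tao]
For every $D>0$ there exist $n_0$ and $C$ such that, if $n\ge n_0$ and
\begin{equation}\label{rel}
|S^n|\le n^D|S|\,,
\end{equation}
then $(S,n)$ has a $C$-profile with at most $C$ pieces.
\end{thm}

Descents are familiar: the balls of $\Z\times\Z/L\Z$ grow quadratically up to radius about $L$ and linearly afterwards. Tao observed that ascents occur too. In the Heisenberg group, a generating box with sides $1,1,L$ gives $|S^x|$ of order $x^2(Lx+x^2)$, and the degree rises from $3$ to $4$ at $x=L$.

Tessera \& Tointon \cite{TT1,TT2,TT3} have made much of this theory sharp. In \cite{TT3} they assume that
\begin{equation}\label{eps}
|S^n|\le\varepsilon\, n^{d+1}|S|
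\end{equation}
for an integer $d$, a small $\varepsilon=\varepsilon(d)$ and a large $n$. They show that the larger radii fall into at most $d+1$ ranges, on which $G$ is modelled by nilpotent Lie groups of strictly decreasing dimensions $e\le d$. Within a range the degree can only rise, and it lies between $e$ and $1+\binom e2$. This gives the optimal bound $1+\binom d2$ for the degrees and a linear bound for the number of descents. For the ascents, adding up over the ranges gives a bound of size
\[
\sum_{e=1}^d\binom{e-1}{2}=\binom d3\,.
\]
To our knowledge this is the best bound on record. The expectation that it can be replaced by $O(d^2)$ is due to Tessera \& Tointon.

\begin{problem}\label{prob}
What is the true order of magnitude, in terms of $d$, of the number of ascents?
\end{problem}

\noindent We answer this question.

\begin{thm}\label{simple}
Under hypothesis \eqref{eps}, or under \eqref{rel} with $D=d$, the optimal bound for the number of ascents has order $d^2$ as $d\to\infty$. The same is true of the total number of pieces.
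\end{thm}

\subsection{The setup and main results}

Along with the relative hypothesis \eqref{rel} we consider the absolute hypothesis
\begin{equation}\label{abs}
|S^n|\le n^D\,.
\end{equation}
Profiles are not unique, since short pieces can be inserted at will. The following definition says what is meant by an optimal bound.

\begin{definition}
Let $d\in\N$. Then $\Arel(d)$ is the least integer $A$ with the following property. For every $0<D<d+1$ there exist $n_0$ and $C$ such that every pair $(S,n)$ with $n\ge n_0$ that satisfies \eqref{rel} has a $C$-profile with at most $A$ ascents. The integer $\Aabs(d)$ is defined in the same way, with \eqref{abs} in place of \eqref{rel}.
\end{definition}

\begin{thm}\label{main}
For every $d\in\N$,
\begin{equation}\label{mainrel}
\left\lfloor\frac{(d-1)^2}{8}\right\rfloor\ \le\ \Arel(d)\ \le\ \frac{(d-1)(d-2)}{2}
\end{equation}
and
\begin{equation}\label{mainabs}
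\frac{2\sqrt2}{9}\,d^{3/2}-O(d)\ \le\ \Aabs(d)\ \le\ \Big(\frac{2d}{3}\Big)^{3/2}.
\end{equation}
The profiles that give the upper bounds have at most $d$ descents. The lower bounds hold already for nilpotent groups.
\end{thm}

For large $n$, condition \eqref{eps} lies between \eqref{rel} with $D=d+\frac12$ and \eqref{rel} with $D=d+1$. The examples behind the lower bounds satisfy their hypothesis with $D=d+\frac12$. Theorem~\ref{simple} therefore follows from Theorem~\ref{main}.

\begin{remark}
The cubic bound allows the degree to fall back to its minimum whenever the dimension drops. We show that a drop from dimension $e\ge2$ to $e-1$ lowers the degree by at most $e-1$. This is exactly the amount by which the ceiling $1+\binom e2$ is lowered, so the room left for ascents is never replenished.
\end{remark}

\begin{remark}
Computing the growth within one range as the volume of a projected box goes back to \cite{Tao} and \cite[Appendix A]{TT2}. Removing short relations by the geometry of numbers goes back to Bilu \cite{Bi} in the abelian case and to \cite{TT1} in the nilpotent case. Our examples elaborate on Tao's Heisenberg example. The new ingredients are inequality \eqref{drop} and the construction in \S\ref{lower}.
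\end{remark}

We use $\ll$ and $\asymp$ in the usual way. Implied constants depend only on $D$ and $d$ in \S\ref{prelim} and \S\ref{upper}, and only on the parameters $a$ and $b$ in \S\ref{lower}.

\section{Preliminaries}\label{prelim}

We first recall the facts that we need about nilpotent groups. We then use them to express the growth of $S$ as a lattice point count.

\subsection{Nilprogressions and boxes}

Let $u_1,\dots,u_r$ generate a nilpotent group of class at most $s$, and let $N_1,\dots,N_r\in\N$. The associated \emph{nilprogression} $P$, of rank $r$ and step $s$, is the set of values of words in which $u_i$ and $u_i^{-1}$ together occur at most $N_i$ times. The following consequence of \cite{BGT} is contained in \cite[Theorem 1.2 and (1.4)]{Tao}; see also Breuillard \& Tointon \cite{BT}. The number $h$ is the order of the finite subgroup that is factored out there.

\begin{thm}\label{structure}
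For every $D>0$ there exist $r,s,n_0,C\in\N$ with the following property. If $n\ge n_0$ and \eqref{rel} holds, then there are a nilprogression $P$ of rank $r$ and step $s$, and an integer $h\ge1$, such that
\[
h|P^m|\le|S^{Cmn}|\qquad\text{and}\qquad|S^{mn}|\le Ch|P^{Cm}|\qquad\forall\quad m\in\N\,.
\]
\end{thm}

Let $F$ be the free nilpotent group of class $s$ on generators $\tilde u_1,\dots,\tilde u_r$, and let $\ff$ be its real Mal'cev Lie algebra. Fix a basis $\bb_1,\dots,\bb_H$ of $\ff$ consisting of basic commutators in the elements $\bb_i=\log\tilde u_i$ $(i\le r)$. Suppose that $\bb_i$ occurs $\chi_{ij}$ times in $\bb_j$. Put
\[
w_j:=\sum_{i=1}^r\chi_{ij}\,,\qquad L_j:=\prod_{i=1}^rN_i^{\chi_{ij}}\,,\qquad
B(x):=\Big\{\sum_{j=1}^Hy_j\bb_j:\ |y_j|\le L_jx^{w_j}\Big\}\,.
\]
We call $w_j$ the \emph{weight} of $\bb_j$, and write $w(J):=\sum_{j\in J}w_j$. Let $\tilde P\subset F$ be the nilprogression defined by the $\tilde u_i$ and the $N_i$. For a subgroup $K\le F$, let $\Lambda_K$ be the additive group generated by $\log K$.

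\begin{lemma}\label{known}
There is $C=C(r,s)\in\N$ such that the following hold.
\begin{itemize}
\item[\rm(i)] For all $m\in\N$ we have $\tilde P^m\subset\exp B(Cm)$ and $F\cap\exp B(m)\subset\tilde P^{Cm}$.
\item[\rm(ii)] For every subgroup $K\le F$ we have $C\Lambda_K\subset\log K$. Moreover, $\Lambda_F$ is commensurable with $\sum_j\Z\bb_j$.
\end{itemize}
\end{lemma}

\noindent Part (i) is the standard comparison of nilprogressions with boxes; see \cite{BG} and \cite[Appendix C]{To}. For part (ii) see \cite[Chapter 6]{Se}.

Given a subspace $V\subset\ff$, we call $J\subset\{1,\dots,H\}$ a \emph{basis modulo $V$} if the vectors $\bb_j$ $(j\in J)$ project to a basis of $\ff/V$. The next lemma is the usual argument behind the bound $1+\binom e2$, applied to one weight at a time.

\begin{lemma}\label{weights}
Let $V$ be an ideal of $\ff$ of codimension $e\ge1$, and let $c$ be the nilpotency class of $\ff/V$.
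\begin{itemize}
\item[\rm(i)] In any basis modulo $V$, the $l$-th smallest weight is at most $\max\{1,l-1\}$, and is also at most $c$.
\item[\rm(ii)] Some basis $J$ modulo $V$ satisfies $w(J)\ge e+\binom c2$.
\end{itemize}
\end{lemma}

\begin{proof}
Let $\gamma_1\supsetneq\dots\supsetneq\gamma_{c+1}=0$ be the lower central series of $\ff/V$. The term $\gamma_w$ is spanned by the images of the $\bb_j$ of weight at least $w$.

Let $w$ be the $l$-th smallest weight in a basis. Then $\dim\gamma_w\ge e-l+1$, and in particular $w\le c$. If $w\ge2$, then $\ff/V$ is not abelian, so $\gamma_2$ has codimension at least $2$ and $\gamma_w$ has codimension at least $w$. Thus $w\le l-1$, which proves (i).

For (ii), choose for each $1\le w\le c$ vectors $\bb_j$ of weight $w$ that project to a basis of $\gamma_w/\gamma_{w+1}$. Together they form a basis modulo $V$ in which each of the weights $1,\dots,c$ occurs.
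\end{proof}

\subsection{Expressing growth via successive minima}

For a discrete subgroup $\Lambda\subset\ff$ and $x\ge1$, let
\[
\Phi(x):=\frac{\vol B(x)}{|\Lambda\cap B(x)|}\qquad\text{and}\qquad V(x):=\operatorname{span}\big(\Lambda\cap B(x)\big)\,.
\]
The dimension of $V(x)$ is the number of successive minima of $\Lambda$ with respect to $B(x)$ that do not exceed $1$. The subspaces $V(x)$ increase with $x$. They take at most $H+1$ values, each on an interval of the form $[x',x'')$.

For any symmetric convex body $B\subset\ff$ and any $t\ge1$, covering $tB$ by translates of $\frac12B$ shows that
\begin{equation}\label{cover}
|\Lambda\cap tB|\le(4t+1)^H|\Lambda\cap B|\,.
\end{equation}
Since $B(tx)\subset t^sB(x)$, it follows that
\begin{equation}\label{doubling}
\Phi(x')\asymp\Phi(x)\qquad\text{whenever}\quad x\le x'\le2x\,.
\end{equation}

\begin{prop}\label{reform}
For every $D>0$ there exist $r,s,n_0,C$ with the following property. If $n\ge n_0$ and \eqref{rel} holds, then there are $N_1,\dots,N_r,h\in\N$ and a discrete subgroup $\Lambda\subset\ff$ such that, for all $x\ge C$:
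\begin{itemize}
\item[\rm(a)] $|S^{xn}|\asymp h\,\Phi(x)$;
\item[\rm(b)] if $V(Cx)=V(x)$, then $V(x)$ is an ideal of $\ff$;
\item[\rm(c)] if $J$ is a basis modulo $V(x)$, then $\Phi(x)\gg x^{w(J)}$.
\end{itemize}
\end{prop}

\begin{proof}
Take $P$ and $h$ from Theorem~\ref{structure}. Let $K$ be the kernel of the homomorphism on $F$ given by $\tilde u_i\mapsto u_i$, and put $\Lambda:=\Lambda_K$. By Lemma~\ref{known} and \eqref{cover}, for all $m$ larger than a constant,
\[
|\tilde P^m\cap K|\asymp|\Lambda\cap B(m)|\qquad\text{and}\qquad|\tilde P^m|\asymp|\Lambda_F\cap B(m)|\asymp\vol B(m)\,.
\]
Counting in the fibres of $\tilde P^m\to P^m$ gives
\[
|\tilde P^m|\le|P^m|\,|\tilde P^{2m}\cap K|\qquad\text{and}\qquad|P^m|\,|\tilde P^m\cap K|\le|\tilde P^{2m}|\,.
\]
Hence $|P^m|\asymp\Phi(m)$, and (a) follows from Theorem~\ref{structure} and \eqref{doubling}.

Since $K$ is normal, $\Lambda$ is invariant under $\Ad(\tilde u_i)=\exp(\ad\bb_i)$ for $i\le r$. This map sends $\bb_j$ to a fixed combination of vectors $\bb_{j'}$ with $L_{j'}\ge L_j$ and $w_{j'}\ge w_j$. It therefore sends $B(x)$ into $B(Cx)$, and so $V(x)$ into $V(Cx)$. If these two subspaces coincide, then $V(x)$ is invariant under the unipotent map $\Ad(\tilde u_i)$, and hence under its logarithm $\ad\bb_i$. As $\bb_1,\dots,\bb_r$ generate $\ff$, this proves (b).

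For (c), consider the sums $\lambda+\sum_{j\in J}y_j\bb_j$, where $\lambda\in\Lambda\cap B(x)$ and the $y_j$ are integers with $0\le y_j\le x^{w_j}$. These sums are distinct, because $\lambda\in V(x)$. They lie in $2B(x)$ and in the fixed lattice $\Lambda_F+\sum_j\Z\bb_j$. Thus $x^{w(J)}|\Lambda\cap B(x)|\ll\vol B(x)$.
\end{proof}

Let $V$ be a subspace of codimension $e$, and fix a volume form $\det_V$ on $\ff/V$. For $J\subset\{1,\dots,H\}$ with $|J|=e$, define
\[
\Delta_{V,J}(x):=\big|{\det}_V\big(L_jx^{w_j}\bb_j:\ j\in J\big)\big|=\Delta_{V,J}(1)\,x^{w(J)}\,.
\]
This is non-zero exactly when $J$ is a basis modulo $V$. If $e=0$ we take it to be $1$.

\begin{lemma}\label{zono}
Let $V$ be one of the subspaces $V(x)$. There is a number $\kappa>0$ such that
\[
\Phi(x)\asymp\kappa\max_J\Delta_{V,J}(x)\qquad\text{for all $x$ with }V(x)=V.
\]
\end{lemma}

\begin{proof}
We use standard facts from the geometry of numbers, for which see \cite[Chapter 3]{TV}. Since $\Lambda\cap B(x)$ spans $V$, its cardinality is comparable to the volume of $B(x)\cap V$ divided by the covolume of $\Lambda\cap V$. The volume of a symmetric convex body is comparable to the product of the volumes of its section by $V$ and its projection along $V$. Thus, up to a factor independent of $x$, the quantity $\Phi(x)$ is comparable to the volume of the image of $B(x)$ in $\ff/V$. This image is a zonotope of volume $2^e\sum_J\Delta_{V,J}(x)$.
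\end{proof}

\section{Proof of Theorem \ref{main}: the upper bounds}\label{upper}

By compactness, the upper bounds reduce to the following statement.

\begin{lemma}\label{key}
Let $0<D<d+1$, and let $(S_k,n_k)$ be pairs satisfying \eqref{rel} with $n_k\to\infty$. After passing to a subsequence, there are a constant $C$ and integers
\[
d\ge e_0\ge\dots\ge e_t\ge0\qquad\text{and}\qquad\nu_0,\dots,\nu_t
\]
such that every $(S_k,n_k)$ has a $C$-profile with degrees $\nu_0,\dots,\nu_t$, and such that
\begin{align}
e_i\ \le\ \nu_i\ &\le\ \sum_{1\le l\le e_i}\omega_l&&(0\le i\le t)\,,\label{ceiling}\\
\nu_i-\nu_{i+1}\ &\le\sum_{e_{i+1}<l\le e_i}\omega_l&&(0\le i<t)\,,\label{drop}
\end{align}
where $\omega_l=\max\{1,l-1\}$. If the pairs satisfy \eqref{abs}, then there is also an integer $c\ge1$ with $e_0+\binom c2\le d$ such that \eqref{ceiling} and \eqref{drop} hold with $\omega_l=c$.
\end{lemma}

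\begin{proof}[Proof of the upper bounds modulo Lemma \ref{key}]
Suppose that one of the bounds fails for some $D<d+1$. Then for every $k$ there is a pair $(S_k,n_k)$ with $n_k\ge k$ that satisfies the relevant hypothesis but has no $k$-profile with the asserted numbers of ascents and descents. Apply Lemma~\ref{key} and put
\[
\Psi_i:=\sum_{1\le l\le e_i}\omega_l\ -\ \nu_i\,.
\]
By \eqref{ceiling} and \eqref{drop}, we have $\Psi_0\ge\dots\ge\Psi_t\ge0$. If $\nu_{i+1}>\nu_i$, then $\Psi_{i+1}\le\Psi_i-1$, because $e_{i+1}\le e_i$. The number of ascents is therefore at most
\[
\Psi_0\ \le\ \sum_{1\le l\le e_0}(\omega_l-1)\,.
\]
For $\omega_l=\max\{1,l-1\}$ this is at most $(d-1)(d-2)/2$. For $\omega_l=c$ it is at most
\[
(c-1)\Big(d-\binom c2\Big)\ \le\ \max_{y\ge0}\,y\Big(d-\frac{y^2}{2}\Big)\ =\ \Big(\frac{2d}{3}\Big)^{3/2}.
\]
By \eqref{drop}, a descent forces $e_{i+1}<e_i$, so there are at most $d$ descents. For $k\ge C$ this contradicts the choice of $(S_k,n_k)$.
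\end{proof}

\subsection{Proof of Lemma \ref{key}}

There are four steps. We drop the index $k$ and pass to subsequences freely. In this proof implied constants may depend on the sequence, but not on $k$.

\noindent\emph{Step 1: long intervals.} Choose $\delta\in(0,1)$ with $(1-\delta)(d+1)>D$, and put
\[
m:=\lceil n^\delta\rceil\qquad\text{and}\qquad X:=n/m\asymp n^{1-\delta}\,.
\]
Then $|S^m|\le|S^n|\le m^{D/\delta}|S|$. We apply Proposition~\ref{reform} to $(S,m)$, with $D/\delta$ in place of $D$. Let $C_0$ be the constant that it provides.

Two monomials of different degrees cross only once. We can therefore split $[C_0,\infty)$ into a bounded number of intervals $[x',x'')$, on each of which $V(x)$ is a fixed subspace $V$ and a fixed set $J$ maximises $\Delta_{V,J}(x)$. We may assume that the number of intervals and the sets $J$ do not depend on $k$. We may also assume that each ratio $x''/x'$ either stays bounded or tends to infinity. In the latter case we call the interval \emph{long}. The last interval, for which $x''=\infty$, counts as long.

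List the long intervals in increasing order as $I_i=[y_i,y_i')$, where $-p\le i\le t$, and put $y_{t+1}:=\infty$. Then $y_{-p}\asymp1$ and $y_i'\asymp y_{i+1}$ for $i<t$. We arrange the numbering, independently of $k$, so that
\[
y_0\le X<y_1\,.
\]
Let $V_i$ and $J_i$ be the subspace and the set attached to $I_i$, and put
\[
e_i:=|J_i|=\operatorname{codim}V_i\qquad\text{and}\qquad\nu_i:=w(J_i)\,.
\]
The $V_i$ increase, so the $e_i$ do not. By Lemma~\ref{zono} and \eqref{doubling},
\begin{equation}\label{piece}
\Phi(x)\asymp\Phi(y_i)\,(x/y_i)^{\nu_i}\qquad(y_i\le x\le y_{i+1},\ x<\infty)\,.
\end{equation}
Also $|S^{xn}|\asymp h\Phi(xX)$ for $x\ge1$. Thus the profile with degrees $\nu_0,\dots,\nu_t$ and break points $y_1/X,\dots,y_t/X$ is a $C$-profile of $(S,n)$, with $C$ independent of $k$.

\noindent\emph{Step 2: the ceiling.} Since $I_i$ is long, Proposition~\ref{reform}(b) shows that $V_i$ is an ideal for large $k$. Let $c$ be the class of $\ff/V_0$, with $c:=1$ if $V_0=\ff$. We may assume that $c$ is independent of $k$. For $i\ge0$ the class of $\ff/V_i$ is at most $c$. By Lemma~\ref{weights}(i), for either choice of the $\omega_l$,
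\begin{equation}\label{lth}
\text{the $l$-th smallest weight in $J_i$ lies between $1$ and $\omega_l$}\qquad(i\ge0)\,.
\end{equation}
Summing over $l$ gives \eqref{ceiling}.

\noindent\emph{Step 3: passing to the next interval.} Fix $0\le i<t$ and put $y:=y_i'$ and $\mathbf v_j:=L_jy^{w_j}\bb_j$. By continuity, $J_i$ maximises $\Delta_{V_i,J}(y)$. Cramer's rule then gives, for every $j$,
\[
\mathbf v_j\equiv\sum_{l\in J_i}\alpha_{jl}\mathbf v_l\pmod{V_i}\qquad\text{with}\quad|\alpha_{jl}|\le1\,.
\]
These congruences also hold modulo the larger subspace $V_{i+1}$. Substitute them into the determinant $\Delta_{V_{i+1},J_{i+1}}(y)$ and expand. We find a subset $J'\subset J_i$ with $|J'|=e_{i+1}$, which we may take to be independent of $k$, such that
\[
\Delta_{V_{i+1},J_{i+1}}(y)\ \ll\ \Delta_{V_{i+1},J'}(y)\,.
\]
On the other hand, $J_{i+1}$ is maximal throughout $I_{i+1}$. Hence, for $x\in I_{i+1}$,
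\[
1\ \ge\ \frac{\Delta_{V_{i+1},J'}(x)}{\Delta_{V_{i+1},J_{i+1}}(x)}\ \gg\ \Big(\frac xy\Big)^{w(J')-\nu_{i+1}}.
\]
Since $I_{i+1}$ is long, we can let $x/y\to\infty$, and so $\nu_{i+1}\ge w(J')$. Consequently
\[
\nu_i-\nu_{i+1}\le w(J_i\setminus J')\,.
\]
The right hand side is at most the sum of the $e_i-e_{i+1}$ largest weights in $J_i$. Now \eqref{drop} follows from \eqref{lth}.

\noindent\emph{Step 4: using the hypothesis.} Suppose that $e_0\ge d+1$. Then $\nu_i\ge e_i\ge d+1$ for all $i\le0$. By \eqref{piece} and Proposition~\ref{reform}(a),
\[
|S^n|\ \gg\ X^{d+1}|S^{C_0m}|\ \gg\ n^{(1-\delta)(d+1)}|S|\,.
\]
This contradicts \eqref{rel} for large $k$. Hence $e_0\le d$.

Finally, suppose that \eqref{abs} holds. If $e_0=0$ there is nothing more to prove. Otherwise, choose $x\in I_0$ with $x\asymp X$. By Lemma~\ref{weights}(ii) and parts (a) and (c) of Proposition~\ref{reform},
\[
n^D\ \ge\ |S^n|\ \gg\ \Phi(x)\ \gg\ n^{(1-\delta)\left(e_0+\binom c2\right)}.
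\]
By the choice of $\delta$, this forces $e_0+\binom c2\le d$. \qed

\section{Proof of Theorem \ref{main}: the lower bounds}\label{lower}

We construct groups with $b$ central coordinates, each of which initially grows linearly. One at a time, these coordinates pass through the degrees $2,3,\dots,a+1$ and then stop growing. The outcome is as follows.

\begin{lemma}\label{examples}
Let $a,b\in\N$. For every large $n$ there are a nilpotent group $G$ and generating sets $S_{\rm rel}$ and $S_{\rm abs}$ of $G$ such that
\begin{equation}\label{hyp}
|S_{\rm rel}^n|\ll n^{2a+1+b}|S_{\rm rel}|\qquad\text{and}\qquad|S_{\rm abs}^n|\ll n^{(3a^2+5a+2)/2+b}\,.
\end{equation}
For any fixed $C$ and all sufficiently large $n$, every $C$-profile of $(S_{\rm rel},n)$ or of $(S_{\rm abs},n)$ has at least $ab$ ascents.
\end{lemma}

\begin{proof}[Proof of the lower bounds modulo Lemma \ref{examples}]
Take $D=d+\frac12$. The lower bound in \eqref{mainrel} is trivial for $d\le3$. For $d\ge4$, let $a$ be an integer nearest to $(d-1)/4$, and let $b=d-1-2a$. Then $ab=\lfloor(d-1)^2/8\rfloor$.

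For \eqref{mainabs} we may assume that $d$ is large. Take $a=\lfloor\sqrt{2d}/3\rfloor$ and
\[
b=d-\tfrac12(3a^2+5a+2)=\tfrac23d+O(\sqrt d)\,.
\]
Then $ab=\frac{2\sqrt2}{9}d^{3/2}+O(d)$.
\end{proof}

\subsection{Building blocks}

Let $R:=\Z[\tau]/(\tau^a)$ and let $\theta:=1+\tau$, which is a unit of $R$. Let $\Gamma$ be the set $\Z\times R^3\times\Z^b$ with the product
\[
(k,u,v,z,g)(k',u',v',z',g'):=\big(k+k',\ u+\theta^ku',\ \theta^{k'}v+v',\ z+z'+vu',\ g+g'\big)\,.
\]
In the coordinates $u,v,z$ this is the multiplication of the matrices
\[
\begin{pmatrix}1&v&z\\0&\theta^k&u\\0&0&1\end{pmatrix}.
\]
As $\theta$ is unipotent, $\Gamma$ is a nilpotent group. The elements $(0,0,0,z,g)$ form a central subgroup $Z\cong\Z^{a+b}$.

For $\rho\ge1$ and $u=\sum_{l<a}u_l\tau^l\in R$, put $\|u\|_\rho:=\max_l|u_l|\rho^{-l}$. This is non-increasing in $\rho$, and
\begin{equation}\label{norm}
\|uv\|_\rho\le a\|u\|_\rho\|v\|_\rho\,,\qquad\|\theta^k\|_\rho\ll1\quad\text{for }|k|\le\rho\,.
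\end{equation}
For $r,\rho\ge1$ define the box
\[
\Omega(r,\rho):=\big\{(k,u,v,z,g):\ |k|,\ \|u\|_\rho,\ \|v\|_\rho,\ \max_i|g_i|\le r,\quad\|z\|_\rho\le r^2\big\}\,,
\]
and let $T:=\Omega(1,1)\cup\Omega(1,1)^{-1}$.

\begin{lemma}\label{balls}
There is a constant $C_1$ such that the following hold.
\begin{itemize}
\item[\rm(i)] Any product of $m$ elements of $\Omega(r,\rho)\cup\Omega(r,\rho)^{-1}$ lies in $\Omega(C_1mr,\max\{\rho,mr\})$.
\item[\rm(ii)] $\Omega(r,r)\subset T^{C_1r}$ for all $r\ge1$.
\end{itemize}
\end{lemma}

\begin{proof}
The inverse of $(k,u,v,z,g)$ is $(-k,-\theta^{-k}u,-\theta^{-k}v,\theta^{-k}uv-z,-g)$. Put $\rho':=\max\{\rho,mr\}$. By \eqref{norm}, the coordinates $u$ and $v$ of the product in (i) are sums of $m$ terms with $\|\cdot\|_{\rho'}\ll r$. Likewise, its coordinate $z$ is a sum of $O(m^2)$ terms with $\|\cdot\|_{\rho'}\ll r^2$. This proves (i).

For (ii) we may assume that $r\ge2$ is an integer. Conjugation by $(k,0,0,0,0)$ sends $(0,u,0,0,0)$ to $(0,\theta^ku,0,0,0)$. Hence $(0,u,0,0,0)$ has word length $O(r)$ when
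\[
u=k_0(\theta^{k_1}-1)\cdots(\theta^{k_l}-1)\qquad(0\le l<a,\quad|k_0|,\dots,|k_l|\le r)\,.
\]
Such a $u$ satisfies $\|u\|_r\ll r$ and is congruent to $k_0\cdots k_l\tau^l$ modulo $\tau^{l+1}$. Expansion in base $r$ shows that every integer of size $O(r^{l+1})$ is a sum of $O(1)$ such products $k_0\cdots k_l$. By removing the coefficients of $1,\tau,\dots,\tau^{a-1}$ in turn, we see that $(0,u,0,0,0)$ has length $O(r)$ whenever $\|u\|_r\ll r$. The same argument applies to $(0,0,v,0,0)$.

The commutator of these two elements is $(0,0,0,\pm uv,0)$. Any $z$ with $\|z\|_r\le r^2$ can be written as $ru+u'$ with $\|u\|_r,\|u'\|_r\ll r$, so $(0,0,0,z,0)$ also has length $O(r)$. It remains to note that
\[
(k,u,v,z,g)=(0,u,0,0,0)(k,0,0,0,0)(0,0,v,0,0)(0,0,0,z,g)\,.\qedhere
\]
\end{proof}

\subsection{The construction of the quotient}

Let $n>2a+2$ be an integer, and put $E:=a^2+a+3$. For $1\le i\le b$ define
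\[
t_i:=(i-1)E\,,\qquad M_i:=n^{iE}\,,\qquad c_{i,1}:=1\,,\qquad c_{i,j+1}:=c_{i,j}\,n^{-(t_i+j+1)}\quad(1\le j\le a)\,.
\]
Consider the windows
\[
W_{i,j}:=\big[n^{t_i+j},\,n^{t_i+j+1}\big]\qquad(1\le i\le b,\quad1\le j\le a+1)\,.
\]
They have disjoint interiors and lie in $[n,\infty)$. By the choice of the $c_{i,j}$,
\begin{equation}\label{mu}
\mu_i(m):=\max_{1\le l\le a+1}c_{i,l}m^l=c_{i,j}m^j\qquad\text{for }m\in W_{i,j}\,.
\end{equation}

Let $N$ be a power of $n$ such that all the numbers $Nc_{i,j}$ are integers. Let $K\subset Z$ be the subgroup of elements $(0,0,0,z,g)$ with
\[
z=\sum_{l=2}^{a+1}N^l\xi_l\,\tau^{l-2}\,,\qquad g_i=N\Big(M_i\eta_i-\sum_{l=2}^{a+1}c_{i,l}\,\xi_l\Big)\qquad(\xi_l,\eta_i\in\Z)\,.
\]
Distinct choices of $(\xi,\eta)$ give distinct elements. Such an element lies in $\Omega(Nm,N\sigma)$ if and only if
\begin{equation}\label{member}
|\xi_l|\le m^2\sigma^{l-2}\quad(2\le l\le a+1)\qquad\text{and}\qquad\Big|M_i\eta_i-\sum_{l=2}^{a+1}c_{i,l}\,\xi_l\Big|\le m\quad(1\le i\le b)\,.
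\end{equation}
Put $G:=\Gamma/K$, let $\pi:\Gamma\to G$ be the projection, and define
\[
S_{\rm abs}:=\pi(T)\qquad\text{and}\qquad S_{\rm rel}:=\pi\big(T^N\cup\Omega(N,Nn)\cup\Omega(N,Nn)^{-1}\big)\,.
\]

The set $\Omega(r,\rho)$ is the product of a set of triples $(k,u,v)$ with a symmetric box in $Z$, and $K$ acts only on the second factor, by translation. The fibre count used in Proposition~\ref{reform}, together with \eqref{cover} in dimension $a+b$, therefore gives
\begin{equation}\label{image}
|\pi\Omega(r,\rho)|\asymp\frac{|\Omega(r,\rho)|}{|\Omega(r,\rho)\cap K|}\,,\qquad\text{where}\qquad|\Omega(r,\rho)|\asymp r^{4a+1+b}\rho^{3a(a-1)/2}\,.
\end{equation}
In particular, $|\pi\Omega(r,\rho)|$ changes by a bounded factor when $r$ and $\rho$ do. Hence Lemma~\ref{balls} implies that, for large $n$,
\begin{equation}\label{compare}
|S_{\rm abs}^{Nm}|\ \asymp\ |S_{\rm rel}^m|\ \asymp\ |\pi\Omega(Nm,Nm)|\qquad\forall\quad m\ge n\,.
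\end{equation}

\subsection{Proof of Lemma \ref{examples}}

\noindent\emph{Step 1: the size of the initial ball.} By Lemma~\ref{balls}(i) and \eqref{image},
\[
|S_{\rm abs}^n|\ll|\Omega(n,n)|\asymp n^{(3a^2+5a+2)/2+b}\,.
\]
For $S_{\rm rel}$, consider \eqref{member} with $\sigma=n$ and $1\le m\le n$. Since $c_{i,l}\le n^{-2(l-1)}$, the first set of conditions implies
\[
\Big|\sum_{l\ge2}c_{i,l}\,\xi_l\Big|\le m^2\sum_{l\ge2}n^{-l}\le m\,.
\]
Since $M_i>2m$, the second set of conditions then says exactly that $\eta=0$. Thus
\[
|\Omega(Nm,Nn)\cap K|\asymp m^{2a}n^{a(a-1)/2}\,.
\]
Using \eqref{image} with $m=n$ and with $m=1$, we obtain
\[
|S_{\rm rel}^n|\ \asymp\ |\pi\Omega(Nn,Nn)|\ \asymp\ n^{2a+1+b}\,|\pi\Omega(N,Nn)|\ \le\ n^{2a+1+b}\,|S_{\rm rel}|\,.
\]
This proves \eqref{hyp}.

\noindent\emph{Step 2: the degree on a window.} Let $m\in W_{i,j}$, and consider \eqref{member} with $\sigma=m$. The vector $\xi$ ranges over the box $|\xi_l|\le m^l$, which has $\asymp m^{a(a+3)/2}$ integer points. We examine the condition on $\eta_{i'}$ for each $i'$.

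\begin{itemize}
\item If $i'<i$, then $m\ge M_{i'}$. For every $\xi$ there are $\asymp m/M_{i'}$ admissible values of $\eta_{i'}$.

\item If $i'>i$, then $m\le n^{t_{i'}}$. Hence $\sum_{l\ge2}c_{i',l}m^l\le m$ and $M_{i'}>2m$. For every $\xi$ there is exactly one admissible value, namely $\eta_{i'}=0$.

\item If $i'=i$, note that consecutive terms in \eqref{mu} have ratio at most $n^a$. Hence $\mu_i(m)\le n^{a^2}m\le M_i/n$, and so $m+\sum_{l\ge2}c_{i,l}m^l<M_i$. The condition becomes
\begin{equation}\label{slab}
\eta_i=0\qquad\text{and}\qquad\Big|\sum_{l\ge2}c_{i,l}\,\xi_l\Big|\le m\,.
\end{equation}
\end{itemize}

We claim that \eqref{slab} holds for a proportion $\asymp m/\mu_i(m)$ of the vectors $\xi$. The upper bound is trivial if $j=1$. If $j\ge2$, fix all coordinates except $\xi_j$. At most $2m/c_{i,j}+1\le3m/c_{i,j}$ values of $\xi_j$ remain, and the upper bound follows from \eqref{mu}. For the lower bound, the linear form in \eqref{slab} maps the smaller box $|\xi_l|\le m^l/2$ into an interval of length at most $a\mu_i(m)$. Some subinterval of length $m$ receives a proportion $\gg m/\mu_i(m)$ of the integer points of that box. Subtracting one of these points from each of them gives the required solutions.

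Multiplying these counts and using \eqref{image}, we find that there is a number $\kappa_{i,j}>0$, independent of $m$, such that
\begin{equation}\label{degree}
|\pi\Omega(Nm,Nm)|\ \asymp\ \kappa_{i,j}\,m^{\nu_{i,j}}\quad(m\in W_{i,j})\,,\qquad\text{where}\quad\nu_{i,j}:=a^2+a+1+b-i+j\,.
\end{equation}

\noindent\emph{Step 3: counting ascents.} Let $f$ be a $C$-profile of $(S_{\rm rel},n)$ or of $(S_{\rm abs},n)$. Put $\varphi(m):=f(m/n)$ in the first case and $\varphi(m):=f(Nm/n)$ in the second. By \eqref{compare} and \eqref{degree}, on any interval of ratio $\sqrt n$ inside $W_{i,j}$, the average slope of $\log\varphi$ as a function of $\log m$ is $\nu_{i,j}+O_C(1/\log n)$.

Fix $1\le i\le b$ and $1\le j\le a$, and let $q:=n^{t_i+j+1}$ be the common endpoint of $W_{i,j}$ and $W_{i,j+1}$. We have $\nu_{i,j+1}=\nu_{i,j}+1$. So for large $n$, the average slope on $[q,q\sqrt n]$ exceeds the average slope on $[q/\sqrt n,q]$. The degree of $\varphi$ must therefore rise somewhere in $(q/\sqrt n,\,q\sqrt n)$. These $ab$ open intervals are disjoint, and so $f$ has at least $ab$ ascents. \qed

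\subsection{Further comment}

Theorem~\ref{main} determines the orders of magnitude, but it does not determine the leading constants. The two bounds differ asymptotically by a factor of $4$ in \eqref{mainrel} and by a factor of $\sqrt3$ in \eqref{mainabs}. Our upper bounds use only that each ascent raises the degree by at least one. Improving them would seem to require knowing which jumps can occur between graded nilpotent Lie algebras whose class is comparable to their dimension.

\begin{problem}
Do the ratios $\Arel(d)/d^2$ and $\Aabs(d)/d^{3/2}$ converge as $d\to\infty$? If so, what are their limits?
\end{problem}

\end{document}
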